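\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\title{On quasimodes and the local Weyl law for Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The eigenvalues of a positive elliptic Toeplitz operator obey a Weyl law with sharp remainder. Boutet de Monvel and Guillemin derived it from their calculus of Hermite distributions (\cite{bg}, Theorem 13.1). On the circle bundle of a positive line bundle, Paoletti \cite{p1} refined it to a pointwise estimate for the spectral function. His proof adapts H\"ormander's method \cite{h}, \cite{gs}. The Toeplitz operator is extended to a pseudodifferential operator commuting with the Szeg\H{o} projector, and the wave group of the extension is composed with the parametrix of \cite{bs}. The resulting integral is localized and evaluated by two applications of stationary phase, and a Tauberian argument concludes.

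The later work known to us on spectral windows of bounded length also goes through the wave group, often written, following Zelditch \cite{z1}, in terms of a contact flow; see \cite{z3}, \cite{cr}, \cite{p2}. The resolvent is used instead in \cite{hhms}, but that paper deals with smooth cutoffs on long windows, which give only a weak form of the Weyl law.

Here we give a short proof of Paoletti's theorem. It needs no commuting extension, no wave group and no stationary phase. Beyond basic facts on pseudodifferential operators, its only analytic input is the description of the Szeg\H{o} kernel in \cite{bs}.

The idea is to take the Fourier transform of the Szeg\H{o} kernel along a short arc of a suitable Reeb orbit through a point $x$. This writes the reproducing kernel at $x$ as a superposition of functions $w_\eta$, $\eta\in\mathbb{R}$. Integration by parts shows that $w_\eta$ is concentrated on eigenvalues at bounded distance from $\eta$. Cutting the spectrum at $\lambda$ therefore amounts, up to the desired remainder, to cutting the superposition at $\eta=\lambda$, and it remains to compute the number $w_\eta(x)$.

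Several ingredients have precedents. Comparing a Toeplitz operator with a contact vector field goes back to \cite{bg} and \cite{z1}. The $w_\eta$ are Gaussian beams, built like the Legendrian states of \cite{bpu}, though on a curve transverse to the contact distribution. Beams are applied to Weyl remainders, by other means, in \cite{cg}. Our final summation over unit intervals is a relative of the Tauberian argument of \cite{h} and of the perturbation arguments of \cite{hz}.

We keep the setting and normalizations of \cite{p1}. Let $A$ be an ample line bundle on a complex projective manifold $M$ of dimension $d\ge1$, with a Hermitian metric of curvature $-2i\omega$, where $\omega$ is K\"ahler. Let $p:X\to M$ be the unit circle bundle in $A^*$, and $\alpha$ its connection form. Thus $d\alpha=2p^*\omega$, and $\alpha$ is a contact form. We give $X$ the volume form
$$
d\mu_X=\frac{1}{2\pi\,d!}\,\alpha\wedge p^*\omega^d,
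$$
to which all kernels, adjoints and $L^2$-norms $\|\cdot\|$ refer. The Szeg\H{o} projector $\Pi$ is the orthogonal projector onto the Hardy space $H(X)\subseteq L^2(X)$. Set
$$
\Sigma=\{(x,r\alpha_x):x\in X,\ r>0\}\subseteq T^*X .
$$

\begin{defn}
A \emph{first order Toeplitz operator} is an operator $T=\Pi P\Pi$, with $P$ a classical pseudodifferential operator of order one on $X$. Its \emph{symbol} $\sigma_T$ is the principal symbol of $P$ restricted to $\Sigma$. We write $\varsigma_T(x)=\sigma_T(x,\alpha_x)$.
\end{defn}

Assume that $T$ is formally self-adjoint and that $\sigma_T>0$, so that $T$ is elliptic. Then $H(X)$ has an orthonormal basis of smooth functions $e_j$ with $Te_j=\lambda_je_j$ and $\lambda_1\le\lambda_2\le\cdots\to+\infty$ (\cite{bg}, Proposition 2.14). The \emph{spectral function} on the diagonal is
$$
\mathcal{T}(\lambda,x)=\sum_{\lambda_j\le\lambda}|e_j(x)|^2 .
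$$

\begin{thm}[Paoletti \cite{p1}]
\label{thm:main}
Let $T$ be a self-adjoint first order Toeplitz operator with $\sigma_T>0$. Uniformly in $x\in X$, as $\lambda\to+\infty$,
$$
\mathcal{T}(\lambda,x)=\frac{\pi}{d+1}\left(\frac{\lambda}{\pi\,\varsigma_T(x)}\right)^{d+1}+O\big(\lambda^d\big).
$$
\end{thm}

For example, let $T$ be the compression of $-i\partial_\theta$, where $\partial_\theta$ generates the circle action. Then $\varsigma_T=1$, and $\mathcal{T}(\cdot,x)$ jumps by $(k/\pi)^d+O(k^{d-1})$ at the integer $k$ \cite{z2}. This confirms the constant and shows that the remainder cannot be improved in general.

Integrating over $X$, one recovers the law for the counting function $N_T(\lambda)=\sharp\{j:\lambda_j\le\lambda\}$.

\begin{cor}[Boutet de Monvel and Guillemin \cite{bg}]
\label{cor:global}
Let $T$ be as in Theorem \ref{thm:main}, and let $\mathrm{vol}(\Sigma_1)$ be the symplectic volume of $\Sigma_1=\{\sigma_T<1\}\subseteq\Sigma$. As $\lambda\to+\infty$,
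$$
N_T(\lambda)=\left(\frac{\lambda}{2\pi}\right)^{d+1}\mathrm{vol}(\Sigma_1)+O\big(\lambda^d\big).
$$
\end{cor}

\section{Proof of Theorem \ref{thm:main}.}

Fix a Riemannian distance on $X$ and write $\langle\eta\rangle=1+|\eta|$. The constants $C,c>0$ may change from line to line. They may depend on the number of derivatives taken and on the decay exponent $N$, but never on points of $X$ or on the parameters $t,\eta,\xi,n,\lambda$.

We use the theorem of Boutet de Monvel and Sj\"ostrand in the following form (\cite{bs}, Corollary 1.3, Theorem 1.5 and \S 2.c; see also \cite{z2}, \S 3, and the Introduction of \cite{hhms} for the constant). Up to a smooth kernel,
$$
\Pi(y,z)=\int_0^{+\infty}e^{it\psi_0(y,z)}s(y,z,t)\,dt .
$$
Here $s\sim\sum_{j\ge0}t^{d-j}s_j(y,z)$ is a classical symbol with $s_0(y,y)=\pi^{-d}$. The phase $\psi_0$ is smooth, vanishes on the diagonal, has differential $(\alpha,-\alpha)$ there, and satisfies $\Im\psi_0\ge c\dist(y,z)^2$. In particular, $\mathrm{WF}'(\Pi)$ lies in the diagonal of $\Sigma\times\Sigma$.

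Let us adapt this formula to the contact form $\beta=\alpha/\varsigma_T$. Put $\psi=\psi_0/\varsigma_T(y)$ and replace $t$ by $t/\varsigma_T(y)$. Changing the amplitude for $t\le2$, we can make it vanish for $t\le1$ and absorb the smooth error. (To absorb a smooth kernel $R$, add $\rho(t)e^{-it\psi}R$, with $\rho\in\mathcal{C}_0^\infty((1,2))$ of integral one.) We obtain the exact formula
\begin{equation}
\label{eqn:Pi}
\Pi=\int_1^{+\infty}K_t\,dt,\qquad K_t(y,z)=e^{it\psi(y,z)}a(y,z,t),
\end{equation}
where $a$ is a symbol of order $d$ vanishing for $t\le1$, and
\begin{gather}
\psi(y,y)=0,\qquad d_{(y,y)}\psi=(\beta_y,-\beta_y),\qquad \Im\psi(y,z)\ge c\dist(y,z)^2,\label{eqn:psi}\\
a(y,y,t)=\pi^{-d}\varsigma_T(y)^{-d-1}\,t^d+O\big(t^{d-1}\big).\label{eqn:a}
\end{gather}
As usual, integration by parts shows that $K_t^*u=O(t^{-\infty})$ in $\mathcal{C}^\infty(X)$ for smooth $u$. Hence (\ref{eqn:Pi}) may be applied to any distribution, with weak convergence.

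Let $V$ be the Reeb field of $\beta$, so that $\beta(V)=1$ and the flow $\phi_\tau$ of $V$ preserves $\beta$. Let $\delta$ be the divergence of $V$ with respect to $d\mu_X$, and set
$$
L=-iV,\qquad \ad(K)=LK-KL .
$$
The symbol of $L$ at $(y,r\alpha_y)$ is $r\varsigma_T(y)$, so it agrees with $\sigma_T$ on $\Sigma$. The next lemma is thus a standard fact of the Toeplitz calculus (\cite{bg}, \S 2), whose proof we recall.

\begin{lem}
\label{lem:reeb}
$T=\Pi(L+B)\Pi$ for a pseudodifferential operator $B$ of order zero.
\end{lem}

\textit{Proof.} Choose finitely many vector fields $Z_j$ spanning $T^{0,1}X$ at every point; then $Z_j\Pi=0$ and $\Pi Z_j^*=0$. The principal symbols of the $Z_j$ and $Z_j^*$ span the linear forms on $T_y^*X$ that vanish at $\alpha_y$. Since the principal symbol of $P-L$ vanishes on $\Sigma$, Taylor's formula in the fibres gives
$$
P-L=\sum_j\big(A_jZ_j+Z_j^*A_j'\big)+B_0+R,
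$$
where $A_j,A_j',B_0$ have order zero and the full symbol of $R$ vanishes on a conic neighborhood of $\Sigma$. Then $R\Pi$ is smoothing, and we take $B=B_0+R\Pi$.
\QED

The main point is that commuting $K_t$ with $L$ costs nothing, while composing it with $L-t$ costs only $\sqrt t$.

\begin{lem}
\label{lem:kernel}
For all $k,l\ge0$ and $t\ge1$, the kernel of $\ad^k(K_t)\,(L-t)^l$ is bounded in absolute value by $C\,t^{d+l/2}e^{-ct\dist(y,z)^2}$.
\end{lem}

\textit{Proof.} If $K$ has a smooth kernel, then $\ad(K)$ and $K(L-t)$ have kernels
$$
-i\big(V_y+V_z+\delta(z)\big)K(y,z)\qquad\text{and}\qquad i\big(V_z+it+\delta(z)\big)K(y,z).
$$
By (\ref{eqn:psi}), the function $V_z\psi+1$ vanishes on the diagonal. Moreover, since $\phi_\tau$ preserves $\beta$, the value and the differential of $\psi(\phi_\tau y,\phi_\tau z)$ along the diagonal do not depend on $\tau$. Differentiating in $\tau$ shows that $(V_y+V_z)\psi$ vanishes there to \emph{second} order.

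It follows by induction that the kernel in question is a finite sum of terms
$$
t^j\,g(y,z)\,\tilde a(y,z,t)\,e^{it\psi(y,z)},
$$
where $\tilde a$ is a symbol of order $d$ and $g$ is smooth and vanishes on the diagonal to order at least $\max(2j-l,0)$. Indeed, $V_y+V_z$ is tangent to the diagonal, so it preserves the order of vanishing of $g$. When it falls on the exponential, it raises $j$ by one and the order of vanishing by two. The operator $V_z+it$ lowers the order of vanishing of $g$ by at most one. When it falls on the exponential, it produces the factor $it(V_z\psi+1)$, which raises both $j$ and the order of vanishing by one.

In each term $t^j|g|\le C\,t^{l/2}\big(1+t\dist(y,z)^2\big)^j$, and the lower bound on $\Im\psi$ gives the result.
\QED

To integrate such bounds in $t$ we use the weight
$$
h_N(t,\xi)=\big(1+|\xi|/\sqrt t\,\big)^{-N}.
$$
If $q\ge0$ and $N$ is large enough, then
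\begin{equation}
\label{eqn:weight}
\int_1^{+\infty}t^{q-1/2}\,h_N(t,\eta-t)\,dt\le
\begin{cases}
C\langle\eta\rangle^{q}&(\eta\ge0),\\
C\langle\eta\rangle^{-2}&(\eta\le0).
\end{cases}
\end{equation}
In fact, the region $|t-\eta|\le|\eta|/2$ is empty unless $\eta>0$. On it $t$ is comparable to $\eta$, so it contributes $O(\eta^q)$. Outside it we have $t+|\eta|\le5|t-\eta|$, whence $h_N(t,\eta-t)\le C(t+|\eta|)^{-N/2}$.

We now introduce the quasimodes. Write $\gamma_x(\tau)=\phi_\tau(x)$. As $V$ vanishes nowhere and $X$ is compact, there is $\epsilon>0$ such that
\begin{equation}
\label{eqn:arc}
\dist\big(\gamma_x(\tau),\gamma_x(\tau')\big)\ge c\,|\tau-\tau'|\qquad(x\in X,\ |\tau|,|\tau'|\le\epsilon).
\end{equation}
Fix $\chi\in\mathcal{C}_0^\infty((-\epsilon,\epsilon))$ with $\chi(0)=1$. For $x\in X$ and $\eta\in\mathbb{R}$, define a measure $m_{x,\eta}$ on $X$ by
\begin{equation}
\label{eqn:m}
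\int_Xf\,dm_{x,\eta}=\frac1{2\pi}\int\chi(\tau)\,e^{i\eta\tau}f\big(\gamma_x(\tau)\big)\,d\tau,
\end{equation}
and set
$$
w_{x,\eta}=\Pi\,m_{x,\eta}.
$$
Integrating by parts in $\tau$, we see that applying $L-\eta$ to $m_{x,\eta}$ just replaces $\chi$ by $-i\chi'+i(\delta\circ\gamma_x)\chi$. Hence every $(L-\eta)^jm_{x,\eta}$ is a measure of the form (\ref{eqn:m}), with $\chi$ replaced by a function bounded uniformly in $x$ and $\eta$. In particular, $m_{x,\eta}$ is microlocally smooth wherever $L$ is elliptic, and so on $\Sigma$. Thus $w_{x,\eta}\in\mathcal{C}^\infty(X)\cap H(X)$.

\begin{lem}
\label{lem:quasimode}
For every $k\ge0$, we have $\big\|(T-\eta)^kw_{x,\eta}\big\|\le C\langle\eta\rangle^{d/2}$.
\end{lem}

\textit{Proof.} Call a family of smooth functions $u_{x,\eta}$ \emph{admissible} if
$$
\big\|(L-\eta)^ku_{x,\eta}\big\|\le C_k\langle\eta\rangle^{d/2}\qquad\text{for all }k\ge0 .
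$$
By Lemma \ref{lem:reeb}, $T-\eta=\Pi(L-\eta+B)$ on $\mathcal{C}^\infty(X)\cap H(X)$. So it suffices to show that $w_{x,\eta}$ is admissible, and that $L-\eta$, $B$ and $\Pi$ preserve admissibility. This is obvious for $L-\eta$. For $B$ it follows from the Leibniz rule
\begin{equation}
\label{eqn:leibniz}
(L-\eta)^kK=\sum_{j=0}^k\binom kj\ad^{k-j}(K)\,(L-\eta)^j,
\end{equation}
because each $\ad^j(B)$ has order zero and is therefore bounded on $L^2(X)$.

The two remaining claims come from one estimate. Let $v$ be a distribution such that every $v_j=(L-\eta)^jv$ is a measure. Apply (\ref{eqn:leibniz}) to $K_t$ and expand $(t-\eta)^l=\big((L-\eta)-(L-t)\big)^l$. This expresses $(t-\eta)^l(L-\eta)^kK_tv$ as a combination, with integer coefficients, of terms
$$
\ad^{k'}(K_t)\,(L-t)^{l'}v_j\qquad(k'\le k,\ l'\le l,\ j\le k+l).
$$
Lemma \ref{lem:kernel}, used for the cases $l=0$ and $l=N$, then gives
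\begin{equation}
\label{eqn:key}
\big|(L-\eta)^kK_tv\big|\le C\,t^d\,h_N(t,\eta-t)\sum_{j\le k+N}G_t|v_j|,
\end{equation}
where $G_t\nu(y)=\int_Xe^{-ct\dist(y,z)^2}d\nu(z)$. Since $\dim X=2d+1$, the integral of this Gaussian against $d\mu_X$, in either variable, is $O(t^{-d-1/2})$.

First let $v=u_{x,\eta}$ be admissible. By Schur's test, $G_t$ has norm $O(t^{-d-1/2})$ on $L^2(X)$. So the $L^2$-norm of (\ref{eqn:key}) is at most
$$
C\,t^{-1/2}\,h_N(t,\eta-t)\,\langle\eta\rangle^{d/2}.
$$
Integrating in $t$ by (\ref{eqn:weight}) with $q=0$ shows that $\Pi u_{x,\eta}$ is admissible.

Next let $v=m_{x,\eta}$. Then
$$
G_t|v_j|(y)\le C\int_{-\epsilon}^{\epsilon}e^{-ct\dist(y,\gamma_x(\tau))^2}d\tau .
$$
The right side has $L^1$-norm $O(t^{-d-1/2})$. Its supremum is $O(t^{-1/2})$: if $\gamma_x(\tau_0)$ is a point of the arc nearest to $y$, then $2\dist(y,\gamma_x(\tau))\ge c|\tau-\tau_0|$ by (\ref{eqn:arc}). Its $L^2$-norm is therefore $O(t^{-(d+1)/2})$, and the $L^2$-norm of (\ref{eqn:key}) is at most
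$$
C\,t^{d/2-1/2}\,h_N(t,\eta-t).
$$
By (\ref{eqn:weight}) with $q=d/2$, the family $w_{x,\eta}$ is admissible.
\QED

The leading term of the Weyl law comes from the value of $w_{x,\eta}$ at $x$.

\begin{lem}
\label{lem:value}
For $\eta\ge2$,
$$
w_{x,\eta}(x)=\pi^{-d}\varsigma_T(x)^{-d-1}\,\eta^d+O\big(\eta^{d-1}\big).
$$
For $\eta\le2$, $w_{x,\eta}(x)=O(\langle\eta\rangle^{-2})$.
\end{lem}

\textit{Proof.} By (\ref{eqn:psi}) and (\ref{eqn:arc}), on $|\tau|\le\epsilon$ we have $\psi(x,\gamma_x(\tau))=-\tau+\vartheta(\tau)$, with $\vartheta(0)=\vartheta'(0)=0$ and $\Im\vartheta\ge c\tau^2$. Put
$$
b(\tau,t)=\chi(\tau)\,e^{it\vartheta(\tau)}a\big(x,\gamma_x(\tau),t\big),\qquad
\hat b(\xi,t)=\int e^{i\xi\tau}b(\tau,t)\,d\tau,
$$
both extended by zero to all $t\le1$. The bounds $\vartheta=O(\tau^2)$ and $\vartheta'=O(|\tau|)$ give $|\partial_\tau^l\partial_t^kb|\le C\,t^{d-k+l/2}e^{-ct\tau^2}$. Integrating by parts in $\tau$, we get
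\begin{equation}
\label{eqn:bhat}
\big|\partial_t^k\hat b(\xi,t)\big|\le C\,t^{d-k-1/2}\,h_N(t,\xi)\qquad(t\ge1).
\end{equation}
By (\ref{eqn:key}) and (\ref{eqn:weight}), the integral $\int K_tm_{x,\eta}\,dt$ converges uniformly on $X$. Evaluating it at $x$,
$$
w_{x,\eta}(x)=\frac1{2\pi}\int\hat b(\eta-t,t)\,dt=\frac1{2\pi}\int\hat b(\xi,\eta-\xi)\,d\xi .
$$
The claim for $\eta\le2$ follows from (\ref{eqn:bhat}) and (\ref{eqn:weight}).

For $\eta\ge2$, use Taylor's formula in the second variable:
$$
\hat b(\xi,\eta-\xi)=\hat b(\xi,\eta)-\xi\,\partial_t\hat b(\xi,\eta)+r(\xi),\qquad
|r(\xi)|\le\xi^2\sup_{|t-\eta|\le|\xi|}\big|\partial_t^2\hat b(\xi,t)\big| .
$$
If $|\xi|\le\eta/2$, then $t$ is comparable to $\eta$, and $|r(\xi)|\le C\xi^2\eta^{d-5/2}h_N(\eta,\xi)$. If $|\xi|\ge\eta/2$, then $t\le3|\xi|$, and $|r(\xi)|\le C|\xi|^{d+2-N/2}$. For large $N$ this gives $\int|r|\,d\xi=O(\eta^{d-1})$. Fourier inversion now yields
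$$
w_{x,\eta}(x)=b(0,\eta)-i\,\partial_t\partial_\tau b(0,\eta)+O\big(\eta^{d-1}\big).
$$
Because $\vartheta(0)=\vartheta'(0)=0$, the function $\partial_\tau b(0,t)$ is a symbol of order $d$, so the second term is $O(\eta^{d-1})$. The first term is $a(x,x,\eta)$, and (\ref{eqn:a}) applies.
\QED

It remains to compare the two ways of cutting at $\lambda$.

\begin{lem}
\label{lem:cut}
For positive integers $\lambda$,
$$
\mathcal{T}(\lambda,x)=\int_{-\infty}^{\lambda}w_{x,\eta}(x)\,d\eta+O\big(\lambda^d\big).
$$
\end{lem}

\textit{Proof.} For $n\in\mathbb{Z}$, let $E_n$ be the orthogonal projector onto the span of the $e_j$ with $n-1<\lambda_j\le n$. It has finite rank, and it vanishes for $n\ll0$. Expanding in the basis $\{e_j\}$ and using Lemma \ref{lem:quasimode} with $k=0$ and $k=N$, we get
\begin{equation}
\label{eqn:local}
\|E_nw_{x,\eta}\|\le C\langle\eta\rangle^{d/2}\langle n-\eta\rangle^{-N}
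\le C\langle n\rangle^{d/2}\langle n-\eta\rangle^{d/2-N}.
\end{equation}
The $j$-th coefficient of $w_{x,\eta}$ is $\int_X\overline{e_j}\,dm_{x,\eta}$. By (\ref{eqn:m}) and Fourier inversion, its integral over $\eta\in\mathbb{R}$ is $\overline{e_j(x)}$. Therefore
\begin{equation}
\label{eqn:kappa}
\int_{\mathbb{R}}E_nw_{x,\eta}\,d\eta=\sum_{n-1<\lambda_j\le n}\overline{e_j(x)}\,e_j=E_n(\cdot,x).
\end{equation}
Integrating (\ref{eqn:local}) gives $\|E_n(\cdot,x)\|\le C\langle n\rangle^{d/2}$ for every $x\in X$. By the Cauchy--Schwarz inequality, it follows that $\sup_X|E_nu|\le C\langle n\rangle^{d/2}\|E_nu\|$ for all $u\in L^2(X)$. Using (\ref{eqn:local}) once more, we obtain for every $N$
\begin{equation}
\label{eqn:sup}
\sup_X|E_nw_{x,\eta}|\le C\langle n\rangle^{d}\langle n-\eta\rangle^{-N}.
\end{equation}
In particular, the $L^2$-expansion $w_{x,\eta}=\sum_nE_nw_{x,\eta}$ converges uniformly, and so holds at every point.

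Set $F_n(\eta)=(E_nw_{x,\eta})(x)$. By the last remark and (\ref{eqn:kappa}),
$$
\sum_nF_n(\eta)=w_{x,\eta}(x),\qquad\sum_{n\le\lambda}\int_{\mathbb{R}}F_n(\eta)\,d\eta=\mathcal{T}(\lambda,x).
$$
Hence
$$
\mathcal{T}(\lambda,x)-\int_{-\infty}^\lambda w_{x,\eta}(x)\,d\eta
=\sum_{n\le\lambda}\int_\lambda^{+\infty}F_n\,d\eta-\sum_{n>\lambda}\int_{-\infty}^\lambda F_n\,d\eta .
$$
In each integral on the right, $n$ and $\eta$ lie on opposite sides of $\lambda$. By (\ref{eqn:sup}) with $N=d+3$, the right side is bounded in absolute value by
$$
C\sum_{n\in\mathbb{Z}}\langle n\rangle^d\langle n-\lambda\rangle^{-d-2}
\le C\lambda^d\sum_{n\in\mathbb{Z}}\langle n-\lambda\rangle^{-2}=O\big(\lambda^d\big).
$$
\QED

Lemmas \ref{lem:value} and \ref{lem:cut} give, for positive integers $\lambda$ and uniformly in $x$,
$$
\mathcal{T}(\lambda,x)=\frac{\lambda^{d+1}}{(d+1)\,\pi^d\,\varsigma_T(x)^{d+1}}+O\big(\lambda^d\big).
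$$
The left side is monotone in $\lambda$, and the main term changes by $O(\lambda^d)$ between consecutive integers. So the estimate extends to all real $\lambda\ge1$, which proves Theorem \ref{thm:main}.
\QED

\begin{rem}
The circle action was never used. The proof rests only on the representation (\ref{eqn:Pi})--(\ref{eqn:a}), on Lemma \ref{lem:reeb}, and on the eigenbasis $\{e_j\}$. It therefore applies wherever these are available, with $s_0(x,x)$ in place of $\pi^{-d}$; for the almost complex setting, see \cite{bg} and \cite{sz}.
\end{rem}

\section{Proof of Corollary \ref{cor:global}}

Identify $\Sigma$ with $X\times(0,+\infty)$ by $(x,r)\mapsto(x,r\alpha_x)$. The tautological one-form of $T^*X$ restricts to $r\alpha$. Up to orientation, the symplectic volume form of $\Sigma$ is therefore
$$
\frac{\big(d(r\alpha)\big)^{d+1}}{(d+1)!}=\frac{r^d}{d!}\,dr\wedge\alpha\wedge(d\alpha)^d=2^{d+1}\pi\,r^d\,dr\wedge d\mu_X .
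$$
Since $\Sigma_1=\{r<1/\varsigma_T(x)\}$, we find
$$
\mathrm{vol}(\Sigma_1)=\frac{2^{d+1}\pi}{d+1}\int_X\varsigma_T^{-d-1}\,d\mu_X .
$$
The estimate of Theorem \ref{thm:main} is uniform and may be integrated over $X$, so
$$
N_T(\lambda)=\int_X\mathcal{T}(\lambda,x)\,d\mu_X(x)
=\left(\frac\lambda{2\pi}\right)^{d+1}\mathrm{vol}(\Sigma_1)+O\big(\lambda^d\big).
$$
\QED

\end{document}
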